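\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\MD}{\mathbb M_{\mathrm D}}
\newcommand{\Hm}{H^{\mathrm m}}
\newcommand{\am}{a_{\mathrm m}}
\newcommand{\GD}{\Gamma_{\mathrm{Dir}}}
\newcommand{\GN}{\Gamma_{\mathrm{Neu}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bQ}{\mathbf Q}
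\newcommand{\bX}{\mathbf X}
\newcommand{\M}{\mathfrak M}
\newcommand{\rig}{\mathfrak r}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfY}{\mathsf Y}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfG}{\mathsf G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Arclength in the vanishing-viscosity limit of elasto-plastic damage]
{Viscoplastic relaxation and arclength in the vanishing-viscosity limit of elasto-plastic damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit of vanishing viscosity and hardening by which Crismale and Rossi constructed Balanced Viscosity solutions for perfect plasticity coupled with damage. We prove a H\"older error bound for the set of admissible stresses, and deduce that viscoplastic relaxation has finite length. This gives a uniform length estimate for initial data out of equilibrium, in a range of parameters that allows arbitrarily small hardening. We then show that the viscous solutions, parameterized by arclength, converge strongly to a \emph{non-degenerate} solution, with a lower bound on its speed. This answers a question left open by Crismale and Rossi. For smooth constitutive laws, the lengths of the damage and of the elastic strain pass to the limit exactly, except while damage grows through stable states. An example shows that this exception is necessary.
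\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the viscous approximation of a rate-independent model for small-strain perfect plasticity coupled with damage. The unknowns, defined in $\Omega\times(0,T)$, are the displacement $u+w$, with $w$ a given Dirichlet datum, the elastic and plastic strains $e$ and $p$, and the damage variable $z$. The approximating system consists of
\begin{subequations}\label{sys}
\begin{itemize}
\item[-] the momentum balance
\begin{equation}\label{sys-u}
-\diver\big(\eps\nu\,\bbD\E\dot u+\sigma\big)=f,\qquad \sigma=\bbC(z)e,\qquad \E(u+w)=e+p;
\end{equation}
\item[-] the damage flow rule
\begin{equation}\label{sys-z}
\partial\mathrm R(\dot z)+\eps\dot z+A_{\mathrm m}z+W'(z)\ni-\tfrac12\bbC'(z)e:e;
\end{equation}
\item[-] the plastic flow rule
\begin{equation}\label{sys-p}
\partial_{\dot p}H(z,\dot p)+\eps\nu\dot p+\mu p\ni\sigma_\D .
\end{equation}
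\end{itemize}
\end{subequations}
Here $u=0$ on $\GD$, a traction $g$ acts on $\GN$, and $z$ satisfies natural boundary conditions. The parameters are the viscosity $\eps$, the ratio $\nu$ of the two relaxation times, and the hardening $\mu$.

For $\eps=\mu=0$ this is the model of Alessi, Marigo and Vidoli \cite{AMV}. Energetic solutions were found in \cite{Cri}, and the limit with viscosity in $z$ alone was treated in \cite{CL}. Crismale and Rossi \cite{CR} studied the full system \eqref{sys} by the reparameterization method of \cite{EM}; see \cite{MRS16,MR} for the abstract theory. Their main result is \cite[Theorem~7.9]{CR} (we use the numbering of the 2019 arXiv version). It states that, as $\eps,\nu,\mu\to0$ with $\nu\le\mu$, the solutions parameterized by arclength converge weakly, along a subsequence, to a \emph{Balanced Viscosity} ($\BV$) solution. In \cite{CLR23} these solutions were shown to consist of an initial phase, in which $(u,p)$ relaxes at frozen time and damage, followed by a solution in the sense of \cite{CL}. A viscoplastic scheme without hardening was analyzed in \cite{CLR24} on the basis of energy estimates alone.

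\subsection*{The arclength in the limit}
The reparameterized viscous solutions have unit speed. Weak convergence only bounds the speed of the limit from above, so the limit might be \emph{degenerate}: it might stand still on a set of parameters of positive measure. Such a set can be removed afterwards by a second reparameterization \cite{MRS09}. Whether it can occur at all is posed as an open problem in \cite[Remark~6.9]{CR}, already for fixed $\mu$ and $\nu$. The preservation of the parameterization is discussed in \cite{EM,MZ} for abstract systems whose structure does not include \eqref{sys}.

For \eqref{sys} there is a further difficulty, due to the lack of uniform convexity in perfect plasticity. If $(u_0,p_0)$ is not in equilibrium, it relaxes over all time scales between $\eps\nu$ and $\eps$. Energy methods show that the lengths covered on the dyadic scales are square summable, which does not bound their sum. A uniform length bound for $\nu\le\mu$ is stated in \cite[Proposition~4.4]{CR}. However, the Gronwall argument given there starts from the initial slope, which is of order $\nu^{-1/2}$ for such data. We therefore do not rely on that bound.

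\subsection*{Our results}
We work under the assumptions of \cite{CR} on the data. The condition $\nu\le\mu$ is weakened to
\begin{equation}\label{range}
\nu\le\max\{\mu,\eps^N\},
\end{equation}
where $N$ depends only on the data. Our main result, \textbf{Theorem~\ref{main}}, states the following.
\begin{enumerate}
\item The arclengths of the viscous solutions are uniformly bounded.
\item The reparameterized damage and elastic strain converge strongly and uniformly, and the limit is a $\BV$ solution.
\item The limit is non-degenerate. For Lipschitz loads its speed is bounded below by a positive constant depending only on the data. The same holds in the two regimes with fixed hardening of \cite{CR}, which settles the problem above.
\item For smooth constitutive laws, no length of $z$ or of $e$ is lost during viscous transitions, nor where the damage is at rest.
\end{enumerate}
One might hope that the limit always has unit speed. Proposition~\ref{example} disproves this, for smooth data and for every vanishing sequence of parameters, so the restriction in (4) is needed. We make no claim about the length outside the range \eqref{range}, and (4) does not concern the $L^1$-length of $p$.

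The main tool is \textbf{Theorem~\ref{EB}}. It bounds the $L^2$-distance of a stress from the set of admissible stresses by a power of the amount by which equilibrium and the yield condition are violated. It holds on Lipschitz domains with mixed boundary conditions, with no regularity of the stress. Its proof combines a smoothing on the set where a maximal function is large, related to the truncation results in \cite{Mul,BGS}, with Widman's hole-filling \cite{Wid}. The underlying Caccioppoli inequality is akin to the one used in \cite{HK} for Hencky plasticity. That error bounds lead to finite length is the principle behind \L ojasiewicz inequalities, cf.\ \cite{BDLM}.

\smallskip\noindent\textbf{Plan of the paper.}
Section~\ref{s2} fixes the setup, and Section~\ref{s3} contains the basic estimates. The error bound is proved in Section~\ref{s4} and the length estimate in Section~\ref{s5}. Section~\ref{s6} is devoted to the main theorem and Section~\ref{s7} to the example. Some local inequalities are collected in the Appendix.

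\section{Setup for the viscous and the limiting systems}\label{s2}
We write $\E v$ for the symmetric gradient, $\odot$ for the symmetrized tensor product, $\MD$ for the trace-free symmetric matrices, $\sigma_\D$ for the deviatoric part of $\sigma$, and $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. The constants $c,C>0$ and the exponent $\theta\in(0,1]$ may change from line to line. They depend on the data, and never on $\eps\in(0,\min\{1,T\}]$ or $\nu,\mu\in(0,1]$. We put $\beta:=\eps\nu$.

\subsection{Assumptions}
\begin{enumerate}
\item[(A1)] $\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded connected Lipschitz domain. Its boundary is the disjoint union of relatively open sets $\GD\ne\emptyset$ and $\GN$ and of their common relative boundary. The latter is a possibly empty $C^2$ manifold of dimension $n-2$, near which $\partial\Omega$ is $C^2$.
\item[(A2)] The tensors $\bbC(z)$ and $\bbD(x)$ are symmetric, bounded and uniformly positive definite. Moreover $\bbD$ is continuous, and $\bbC$ is nondecreasing and of class $C^{1,1}$.
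\item[(A3)] $A_{\mathrm m}$ is induced by the Sobolev--Slobodeckij form $\am$ on $\Hm(\Omega)$, $\mathrm m>n/2$, and $\|z\|_{\Hm}^2=\|z\|_2^2+\am(z,z)$. We have $\mathrm R(\zeta)=\kappa|\zeta|$ for $\zeta\le0$, with $\kappa>0$, and $\mathrm R(\zeta)=\infty$ otherwise. The function $W\in C^2((0,\infty))$ is nonnegative. It blows up at $0$ fast enough that $z$ is bounded away from $0$ on the sublevels of $\|z\|_{\Hm}+\int_\Omega W(z)$, cf.\ \cite[Remark~3.2]{CR}.
\item[(A4)] $H(z,\cdot)$ is the support function of a closed convex set $K(z)\subset\MD$. These sets lie between two fixed balls centered at $0$, increase with $z$, and are Lipschitz in $z$ for the Hausdorff distance. We put $\cH(z,p):=\int_\Omega H(z,p)$.
\item[(A5)] The data $w$, $f$, $g$ are $H^1$ in time with values in $H^1(\Omega)$, $L^n(\Omega)$, $L^\infty(\GN)$, respectively. Let $\langle F,v\rangle:=\int_\Omega f\cdot v+\int_{\GN}g\cdot v$ and $V:=\{v\in H^1(\Omega;\R^n):v=0\text{ on }\GD\}$. The safe-load condition holds: there are $\alpha>0$ and $\rho\in H^1(0,T;L^2)$ with
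\[
\int_\Omega\rho(t):\E v=\langle F(t),v\rangle\quad(v\in V),\qquad \rho_\D(t,x)+\xi\in K(0)\quad(\xi\in\MD,\ |\xi|\le\alpha).
\]
\item[(A6)] The initial datum $q_0=(u_0,z_0,p_0)$ belongs to $\bQ:=V\times\Hm(\Omega)\times L^2(\Omega;\MD)$, with $0<z_0\le1$ in $\overline\Omega$. The differential of the energy at $(0,q_0)$ belongs to $L^2$.
\end{enumerate}
We shall often use that $\|v\|_{n/(n-1)}+\|v\|_{L^1(\partial\Omega)}\le C\|v\|_{\BD}$, and that $\|v\|_{\BD}\le C\|\E v\|_1$ for $v\in V$; see \cite{Tem}. The speed of the loads is measured by
\[
\ell(t):=1+\|\dot w(t)\|_{H^1}+\|\dot f(t)\|_n+\|\dot g(t)\|_{L^\infty(\GN)},\qquad \ell\in L^2(0,T).
\]

\subsection{Viscous solutions}
We describe the state by
\[
Y:=(z,e,\sqrt\mu\,p)\in\bX:=\Hm\times L^2\times L^2,
\]
and write $\|\cdot\|$ for the Hilbert norm of $\bX$. The energy is $\mathcal E_\mu(t,q):=\cI(Y)-\langle F(t),u+w(t)\rangle$, where
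\[
\cI(z,e,\chi):=\tfrac12\am(z,z)+\int_\Omega\Big(W(z)+\tfrac12\bbC(z)e:e+\tfrac12|\chi|^2\Big).
\]
For $v=(v_u,v_z,v_p)$ in $\bQ_-:=\{v\in\bQ:v_z\le0\}$ we set
\begin{gather*}
G(t,Y;v):=\langle F(t),v_u\rangle-\big\langle\D\cI(Y),(v_z,\E v_u-v_p,\sqrt\mu\,v_p)\big\rangle-\kappa\|v_z\|_1-\cH(z,v_p),\\
|v|_\nu^2:=\nu\int_\Omega\bbD\E v_u:\E v_u+\|v_z\|_2^2+\nu\|v_p\|_2^2 ,
\end{gather*}
and we denote the associated scalar product by $(\cdot,\cdot)_\nu$. A state $(t,Y)$ is \emph{stable} if $G(t,Y;\cdot)\le0$.

A \emph{viscous solution} is a curve $q=(u,z,p)\in H^1(0,T;\bQ)$ of bounded energy that solves \eqref{sys} with $q(0)=q_0$. Such solutions exist by \cite[Theorem~5.1]{CR}, and our results apply to all of them. With $G_t:=G(t,Y(t);\cdot)$, system \eqref{sys} says that for a.e.\ $t$ we have $\dot q(t)\in\bQ_-$ and
\begin{equation}\label{VI}
G_t(v)\le\eps(\dot q(t),v)_\nu\quad\text{for all }v\in\bQ_-,\quad\text{with equality for }v=\dot q(t).
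\end{equation}
Equality then holds for each of the three components of $\dot q(t)$ separately. We put
\[
a:=|\dot q|_\nu,\qquad\Theta:=\eps a^2,\qquad b:=\ell+\|\dot Y\|,\qquad\hat w:=(0,\E\dot w,0).
\]
Note that $(\dot z,\E\dot u-\dot p,\sqrt\mu\,\dot p)=\dot Y-\hat w$. Of the last condition in (A6) our estimates only use
\begin{equation}\label{init}
G_0(0,v_z,0)\le C\|v_z\|_2\qquad(v_z\le0).
\end{equation}

\subsection{Arclength and Balanced Viscosity solutions}
The arclength of \cite[Section~7]{CR} is
\begin{equation}\label{arc}
s(t):=\int_0^t\Big(1+\sqrt\mu\|\dot u\|_{H^1}+\|\dot z\|_{\Hm}+\|\dot p\|_1+\sqrt\mu\|\dot p\|_2+\|\dot e\|_2+\Theta\Big).
\end{equation}
Given viscous solutions $q_k$ with parameters $(\eps_k,\nu_k,\mu_k)$ and arclengths $s_k$, we put $S_k:=s_k(T)$, $\sft_k:=s_k^{-1}$, $\sfq_k:=q_k\circ\sft_k$, $\sfY_k:=Y_k\circ\sft_k$, and so on. These curves are extended by constants beyond $S_k$.

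For $\mu=0$ the functional $G$ depends on the state only through $(t,z,e)$. It therefore makes sense when $u\in\BD(\Omega)$ and $p$ is a measure on $\Omega\cup\GD$. Let $\mathcal D^*$ and $\mathcal D_z^*$ be its suprema over the $v$ with $|v|_1\le1$ and with $v_z=0$, respectively $v_u=v_p=0$. A \emph{$\BV$ solution} \cite[Definitions~7.2 and~7.3]{CR} is a kinematically admissible, absolutely continuous curve $(\sft,\sfq)$, with $\sft$ nondecreasing and $\sfe$ absolutely continuous in $L^2$, such that
\begin{itemize}
\item[-] the state is stable a.e.\ where $\sft'>0$;
\item[-] on $\{\mathcal D^*>0\}$, $(\sft,\sfz)$ is locally constant and $(\sfu,\sfp)$ is locally absolutely continuous in $H^1\times L^2$;
\item[-] for every $s$,
\begin{multline*}
\mathcal E_0(\sft(s),\sfq(s))+\int_0^s\Big(\kappa\|\sfz'\|_1+\cH(\sfz,\sfp')+\|\sfz'\|_2\mathcal D_z^*+|(\sfu',0,\sfp')|_1\mathcal D^*\Big)\\
=\mathcal E_0(0,q_0)+\int_0^s\partial_t\mathcal E_0(\sft,\sfq)\,\sft',\qquad \sfz'\le0 .
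\end{multline*}
\end{itemize}
It is \emph{non-degenerate} if $(\sft',\sfz',\sfp',\sfe')\ne0$ almost everywhere.

Apart from the existence of viscous solutions, we take from \cite{CR} only the identification of the limit. We state it in the form in which it is proved there. The hypothesis $\nu_k\le\mu_k$ enters that proof only through the bound on $S_k$ and, in its Step~2, through \eqref{slope0}.

\begin{proposition}[{\cite[proof of Theorem~7.9]{CR}}]\label{CRprop}
Let $\eps_k,\nu_k,\mu_k\to0$ and $S_k\to S<\infty$. Along a subsequence, for every $s\in[0,S]$, we have $\sft_k(s)\to\sft(s)$, the pair $(\sfz_k(s),\sfe_k(s))$ converges weakly in $\Hm\times L^2$, and $\sfu_k(s)$, $\sfp_k(s)$ converge weakly$^*$ in $\BD(\Omega)$ and as measures. The limit is a $\BV$ solution, provided that
\begin{equation}\label{slope0}
\liminf_{k\to\infty}\eps_k\Theta_k(\sft_k(s))=0\quad\text{for a.e.\ $s$ with }\sft'(s)>0.
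\end{equation}
\end{proposition}

\section{A priori estimates for the viscous system}\label{s3}
\begin{lemma}\label{energy}
Every viscous solution satisfies
\begin{gather}
\sup_{[0,T]}\big(\|Y\|+\|1/z\|_\infty\big)+\int_0^T\big(\Theta+\|\dot z\|_1+\|\dot p\|_1\big)\le C,\label{en}\\
\Theta+\|\dot p\|_1+\|\dot u\|_{\BD}+\sqrt\mu\|\dot u\|_{H^1}\le Cb\quad\text{a.e.\ in }(0,T).\label{dom}
\end{gather}
\end{lemma}
\begin{proof}
By (A5), $\cH(z,\dot p)\ge\int_\Omega\rho:\dot p+\alpha\|\dot p\|_1$. Hence $\Theta=G_t(\dot q)$ gives
\[
\Theta+\kappa\|\dot z\|_1+\alpha\|\dot p\|_1\le\int_\Omega\rho:(\dot e-\E\dot w)-\langle\D\cI(Y),\dot Y-\hat w\rangle .
\]
Since $0<z\le1$, Gronwall's lemma for $\cI(Y)-\int_\Omega\rho:e$ and (A3) yield \eqref{en}. Then $\D\cI(Y)$ is bounded, so the right-hand side is at most $Cb$. The bounds on $\dot u$ follow from $\E\dot u=\dot e+\dot p-\E\dot w$.
\end{proof}

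In particular the arclength satisfies
\begin{equation}\label{clock}
1\le\dot s\le Cb,\qquad b\le C(\dot s+\ell).
\end{equation}
Moreover $\D\cI$ is Lipschitz on the set of states allowed by \eqref{en}. By \eqref{dom} and (A4),
\begin{equation}\label{Glip}
|G_t(\dot q(t))-G_{t'}(\dot q(t))|\le Cb(t)\big(\|Y(t)-Y(t')\|+\|F(t)-F(t')\|_{\BD^*}\big)\le Cb(t)\Big|\int_{t'}^tb\,\Big| .
\end{equation}
The next result is the estimate obtained in \cite{MZ,KRZ,CL,CR} by differentiating the system in time. We need it locally in time, and for every solution.

\begin{proposition}\label{diffineq}
The function $\Theta$ has an absolutely continuous representative on $[0,T]$, and
\begin{gather}
\dot\Theta+c\,b^2\le C\big(\ell^2+\|\dot z\|_1^2\big)\le C\big(\ell^2+\Theta/\eps\big),\label{DI}\\
\Theta(t)+\int_t^Tb^2\le C\min\Big\{\frac1\beta,\ \frac1t+\frac1\eps\Big\}.\label{crude}
\end{gather}
Furthermore $G_t(v)\le\sqrt{\eps\Theta(t)}\,|v|_\nu$ for all $t\in[0,T]$ and $v\in\bQ_-$.
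\end{proposition}
\begin{proof}
By \eqref{VI} and Young's inequality, for a.e.\ $t$ and $t'$,
\begin{equation}\label{two}
\tfrac12\big(\Theta(t)-\Theta(t')\big)\le G_t(\dot q(t))-G_{t'}(\dot q(t)).
\end{equation}
Exchanging $t$ and $t'$ and using \eqref{Glip}, we get $|\Theta(t+h)-\Theta(t)|\le C(b(t)+b(t+h))\int_t^{t+h}b$. As $b\in L^2(0,T)$, the difference quotients of $\Theta$ are equi-integrable. Thus $\Theta\in W^{1,1}(0,T)$, and the last assertion follows from \eqref{VI} by continuity.

Divide \eqref{two} by $t-t'$ and let $t'\uparrow t$. By Lemma~\ref{energy} and the Lipschitz continuity in $z$ of $\bbC$, $\bbC'$, $W'$ and $H$,
\[
\tfrac12\dot\Theta+\am(\dot z,\dot z)+\int_\Omega\bbC(z)\dot e:\dot e+\mu\|\dot p\|_2^2\le C(\ell+\|\dot z\|_\infty)\,b .
\]
This implies \eqref{DI}, by Ehrling's inequality
\begin{equation}\label{ehr}
\|\zeta\|_\infty\le\eta\|\zeta\|_{\Hm}+C_\eta\|\zeta\|_1\qquad(\eta>0).
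\end{equation}

By \eqref{init}, $G_0(v)\le C\nu^{-1/2}|v|_\nu$. So \eqref{two} also holds for $t'=0$, with $C/\beta$ in place of $\Theta(t')$. Averaging over $t\in(0,h)$ and letting $h\to0$ gives $\Theta(0)\le C/\beta$. By \eqref{DI} and \eqref{en}, the left-hand side of \eqref{crude} is at most $C\Theta(t_1)+C/\eps$ for every $t_1\le t$. We take $t_1=0$, or average over $t_1\in(0,t)$.
\end{proof}

If $\bbC\in C^2$ and $\partial_zH$ exists and is continuous, the same limit in \eqref{two} gives
\begin{equation}\label{DIexact}
\tfrac12\dot\Theta\le\langle\dot F,\dot u\rangle-\D^2\cI(Y)[\dot Y,\dot Y-\hat w]-\int_\Omega\partial_zH(z,\dot p)\,\dot z .
\end{equation}

\section{An error bound for admissible stresses}\label{s4}
Fix $t\in[0,T]$ and $z\in\Hm(\Omega)$ with $0\le z\le1$. For a symmetric field $\sigma\in L^2$ let
\[
\delta(\sigma):=\sup_{v\in V,\ \|\E v\|_2\le1}\Big(\langle F(t),v\rangle-\int_\Omega\sigma:\E v\Big)+\|\dist(\sigma_\D,K(z))\|_2 .
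\]
The set $\cS=\cS(t,z):=\{\sigma:\delta(\sigma)=0\}$ of admissible stresses is closed and convex, and it contains $\rho(t)$.

\begin{theorem}\label{EB}
For every $M>0$ there are $C,\theta>0$, independent of $t$, such that
\[
\dist_{L^2}(\sigma,\cS)\le C\,\delta(\sigma)^\theta\qquad\text{whenever }\|\sigma\|_2+\|z\|_{\Hm}\le M .
\]
\end{theorem}
\begin{proof}
We may assume that $\delta:=\delta(\sigma)$ is positive and small. After an orthogonal projection, which moves $\sigma$ by at most $\delta$, we may also assume that
\begin{equation}\label{equil}
\int_\Omega\sigma:\E v=\langle F,v\rangle\quad(v\in V),\qquad\|\dist(\sigma_\D,K(z))\|_2\le2\delta .
\end{equation}
Let $\varsigma$ be the projection of $\sigma$ onto $\cS$, and put $\xi:=\sigma-\varsigma$ and $\vartheta:=\varsigma-\rho$. Both fields are bounded in $L^2$ and orthogonal to $\E V$, and $|\vartheta_\D|\le C$. We write $H(p)$ for $H(z,p)$, and set $n':=n/(n-1)$, $\Omega_r:=\Omega\cap B_r(x)$ and $d_N:=\dist(\cdot,\GN)$.

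\smallskip\noindent\textbf{Step 1: Duality.}
The set $\cS$ is the intersection of $\rho+(\E V)^\perp$ with $\{\sigma_\D\in K(z)\}$. Its support function is therefore the lower semicontinuous envelope of the infimal convolution of the two support functions. Its value at $\xi$ is $\int\varsigma:\xi$. Since $\E V$ is closed, there are $v^i\in V$ and $p^i\in L^2(\Omega;\MD)$ with
\[
p^i-\E v^i\to\xi\ \text{ in }L^2,\qquad\int H(p^i)-\int\rho:\E v^i\to\int\varsigma:\xi .
\]
As $\int\rho:\E v^i=\int\varsigma:\E v^i$, it follows that $\int(H(p^i)-\varsigma:p^i)\to0$. We fix one such pair $(v,p)$ for which $e:=\E v-p$ and $\zeta:=H(p)-\varsigma:p\ge0$ satisfy $\|e+\xi\|_2\le\delta$ and $\|\zeta\|_1\le\delta$. Then
\begin{equation}\label{goal}
\|\xi\|_2^2\le-\int\xi:e+C\delta=\int\xi:p+C\delta\le\int\big(\sigma:p-H(p)\big)+C\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2: Non-concentration of $\E v$.}
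We claim that, for all $x\in\overline\Omega$ and $r>0$,
\begin{equation}\label{nonconc}
\|\E v\|_1\le C,\qquad\int_{\Omega_r}|\E v|+\int_{\{d_N<r\}}|\E v|\le C(r^\theta+\delta).
\end{equation}
By (A5), $\alpha|p|\le\vartheta:p+\zeta$. Since $p$ is trace-free, for every $\chi\ge0$ and $c_0\in\R$ we get
\begin{equation}\label{cacc}
\alpha\int\chi|\E v|\le\int\chi\,(\vartheta-c_0I):\E v+\int\chi\big((\alpha+|\vartheta-c_0I|)|e|+\zeta\big).
\end{equation}
The choice $\chi=1$, $c_0=0$ gives the first bound.

Now let $r$ be small, let $\chi$ be a cut-off function between $B_{r/2}(x)$ and $B_r(x)$, and take $c_0$ from Lemma~\ref{local}(iii). Either $c_0=0$ or $\chi v\in H_0^1$, so $\vartheta-c_0I$ is orthogonal to $\E(\chi v)$. The first term on the right of \eqref{cacc} thus equals $-\int(\vartheta-c_0I):v\odot\nabla\chi$. By H\"older's inequality and $\|\chi v\|_{n'}\le C\|\E(\chi v)\|_1$,
\[
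\|v\|_{L^{n'}(\Omega_{r/2})}+\int_{\Omega_{r/2}}|\E v|\le C\big(\|v\|_{L^{n'}(\Omega_r\setminus\Omega_{r/2})}+r+\delta\big).
\]
Hence $\Phi(r):=\int_{\Omega_r}|v|^{n'}$ satisfies $\Phi(r/2)\le\frac C{C+1}\Phi(r)+(r+\delta)^{n'}$. Iterating, and inserting the result in the last display, we obtain the bound on balls.

Next put $\Psi(r):=\int_{\{d_N<r\}}|\E v|$. Take a maximal $r/4$-separated subset of $\overline\Gamma_{\mathrm{Neu}}$. It has at most $Cr^{1-n}$ points $x$. The balls $B_{r/2}(x)$ cover $\{d_N<r/4\}$, and the balls $B_{Lr}(x)$ have bounded overlap, with $L$ as in Lemma~\ref{local}. At each of these points $c_0=0$. With the rigid motion $\rig$ of that lemma, $\chi(v-\rig)\in V$, so that
\[
\int\chi\,\vartheta:\E v=-\int\vartheta:(v-\rig)\odot\nabla\chi\le Cr^{n/5-1}\|v-\rig\|_{L^{5/4}(\Omega_r)} .
\]
We apply Lemma~\ref{local}(ii) and sum \eqref{cacc} over the points $x$. For small $\eta\le1/4$ this gives
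\[
\Psi(\eta r)\le\Psi(r/4)\le C\eta^{1/20}\Psi(Lr)+C\big(\Psi(Lr)-\Psi(\eta r)\big)+C(r^{1/2}+\delta).
\]
Fix $\eta$ with $C\eta^{1/20}\le1/2$. Then $\Psi(\eta r)\le\frac{C+1/2}{C+1}\Psi(Lr)+r^{1/2}+\delta$, and iteration completes the proof of \eqref{nonconc}.

\smallskip\noindent\textbf{Step 3: Splitting of $\sigma$.}
Let $\Lambda:=\delta^{-\iota}$, with $\iota>0$ to be chosen at the end. From now on the constants may depend on $\iota$, but the exponents do not. We claim that
\begin{equation}\label{split}
\sigma=\sigma^g+\sigma^b,\qquad\sigma^g_\D\in K(z),\qquad|\sigma^g|\le C\Lambda,\qquad\|\sigma^b\|_2\le C\delta .
\end{equation}
Write $\sigma=\sigma_1+\sigma_2+\pi I$, where $\sigma_1$ is the projection of $\sigma_\D$ onto $K(z)$ and $\sigma_2:=\sigma_\D-\sigma_1$. For $\phi\in L^2$ of mean zero, the Bogovski\u\i\ operator \cite[Section~III.3]{Gal} gives $\psi\in H^1_0$, linear in $\phi$, with $\diver\psi=\phi$ and $\|\nabla\psi\|_s\le C_s\|\phi\|_s$ for $1<s\le2$. By \eqref{equil},
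\[
\int\pi\phi=\int(f\cdot\psi-\sigma_1:\E\psi)-\int\sigma_2:\E\psi .
\]
The first integral on the right is bounded by $C\|\nabla\psi\|_1$. By duality $\pi=\pi_1+\pi_2$, with $\|\pi_1\|_s\le C_s$ for all $s<\infty$ and $\|\pi_2\|_2\le C\delta$. For large $s$ we have $\|\pi_11_{\{|\pi_1|>\Lambda\}}\|_2\le C_s\Lambda^{1-s/2}\le C\delta$. Hence $\sigma^g:=\sigma_1+\pi_11_{\{|\pi_1|\le\Lambda\}}I$ satisfies \eqref{split}.

\smallskip\noindent\textbf{Step 4: Whitney decomposition.}
Extend $\sigma^b$ by zero, and let $O\subset\R^n$ be the open set where its maximal function exceeds $\sqrt\delta$. Then $|O|\le C\delta$, and
\begin{equation}\label{good}
\sigma:p-H(p)\le\sigma^b:p\le\sqrt\delta\,|p|\quad\text{a.e.\ in }\Omega\setminus O .
\end{equation}
Cover $O$ by Whitney balls $B_j$, of radii $r_j\le C\delta^{1/n}$ comparable to their distance from $\R^n\setminus O$. We choose them so that the balls $B_j^*:=4LB_j$ lie in $O$, have bounded overlap, and have comparable radii when they meet. Then $\int_{B_j^*}|\sigma^b|\le C\sqrt\delta\,r_j^n$. Let $\varphi_j\in C_c^\infty(B_j)$ be a partition of unity on $O$ with $r_j|\nabla\varphi_j|+r_j^2|\nabla^2\varphi_j|\le C$.

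We keep the indices for which $B_j$ meets $\Omega$, and denote by $J_N$ those for which $B_j$ meets $\GN$. By \eqref{nonconc}, the numbers $m_j:=\int_{\Omega\cap B_j^*}|\E v|$ satisfy
\begin{equation}\label{masses}
\sum_jm_j\le C,\qquad\sup_jm_j+\sum_{j\in J_N}m_j\le C\delta^\theta .
\end{equation}
Let $\rig_j$ be given by Lemma~\ref{local}(i) for a ball of radius $3r_j$ centered in $B_j\cap\Omega$. Put
\[
v_j:=\varphi_j(v-\rig_j)\in V,\qquad h_j:=(v-\rig_j)\odot\nabla\varphi_j,
\]
extended by zero outside $\Omega$. Then $\E v_j=\varphi_jp+\varphi_je+h_j$ in $\Omega$, $\|h_j\|_1+\|v_j\|_{\BD}\le Cm_j$, and $\sum_j|h_j|\in L^2$.

Let $\gamma:=\delta^{1/(4n)}$. For $j\in J_N$ set $T_j:=0$. For $j\notin J_N$ let $T_j$ be the convolution with a probability density $k_j\le C(\gamma r_j)^{-n}$, supported in $B_{\gamma r_j}(0)$, such that $(\overline\Omega\cap\overline B_j)+\operatorname{supp}k_j\subset\Omega$. Such a density exists since $\Omega$ is Lipschitz. In this case $v_j\in H_0^1(\Omega)$, so $T_jv_j\in H_0^1(\Omega)$ and $\E T_jv_j=T_j\E v_j$.

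\smallskip\noindent\textbf{Step 5: Conclusion.}
Testing \eqref{equil} with $(1-T_j)v_j$, we find
\begin{align*}
\int\varphi_j\big(\sigma:p-H(p)\big)={}&\int\big(\sigma:T_j(\varphi_jp)-\varphi_jH(p)\big)-\int\sigma:(1-T_j)(\varphi_je)\\
&-\int\sigma^g:(1-T_j)h_j-\int\sigma^b:(1-T_j)h_j+\langle F,(1-T_j)v_j\rangle .
\end{align*}
Let $I_1,\dots,I_5$ be the sums over $j$ of the five terms on the right, with their signs.

As $z$ is H\"older continuous, $\sigma^g(x+y):p(x)\le H(z(x),p(x))+C|y|^\theta|p(x)|$. Moreover, for any $h\in L^1$ supported in $B_j$,
\begin{equation}\label{badavg}
\int|\sigma^b||T_jh|\le C\gamma^{-n}\sqrt\delta\,\|h\|_1=C\delta^{1/4}\|h\|_1 .
\end{equation}
The terms of $I_1$ with $j\in J_N$ are nonpositive. Hence $I_1\le C\delta^\theta$.

By bounded overlap, $I_2\le C\|\sigma\|_{L^2(\Omega\cap O)}\|e\|_2\le C\Lambda\sqrt\delta$.

For $I_3$, consider $\psi\in H^1(\R^n;\R^n)$ supported in a ball of radius $r$. Since $\Delta\psi=2\diver\E\psi-\nabla\tr\E\psi$, the field $\psi$ is the convolution of $\E\psi$ with a kernel that is smooth off the origin and homogeneous of degree $1-n$. Therefore $\|\psi(\cdot+y)-\psi\|_{L^1}\le C(r|y|)^{1/2}\|\E\psi\|_{L^1}$ for $|y|\le r$. For $j\notin J_N$ we apply this to $\psi=(v-\rig_j)\partial_l\varphi_j$ and get $\|(1-T_j)h_j\|_1\le C\sqrt\gamma\,m_j$. With \eqref{masses} it follows that $I_3\le C\Lambda(\sqrt\gamma+\delta^\theta)$.

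In $I_4$ the terms containing $T_jh_j$ are bounded by \eqref{badavg}. For the others we use $\sum_j\nabla\varphi_j=0$, which gives
\[
\sum_jh_j=\sum_j(\rig_i-\rig_j)\odot\nabla\varphi_j\quad\text{in }B_i\cap\Omega .
\]
If $B_i\cap B_j\cap\Omega\neq\emptyset$, then $2B_i\cap2B_j\cap\Omega$ contains a ball of radius $cr_i$. Comparing both rigid motions with $v$ on this ball, we get $|\rig_i-\rig_j|\le Cr_i^{1-n}(m_i+m_j)$ on $B_i$. Thus $\int|\sigma^b||\sum_jh_j|\le C\sqrt\delta\sum_jm_j$, and $I_4\le C\delta^{1/4}$.

Finally, by H\"older's inequality for sums and \eqref{masses},
\[
I_5\le C\sum_{j\in J_N}m_j+C\sum_{j\notin J_N}\|f\|_{L^n(\Omega\cap2B_j)}\,m_j\le C\delta^\theta+C\big(\sup_jm_j\big)^{1/n}.
\]
Together with \eqref{goal} and \eqref{good}, these bounds give $\|\xi\|_2^2\le C\delta^{\theta-\iota}$, with $\theta$ independent of $\iota$. We choose $\iota=\theta/2$.
\end{proof}

\section{The initial layer and the length estimate}\label{s5}
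We first consider relaxation at frozen time and damage. For $\mu\in[0,1]$, let $(\bar u,\bar p)(\tau)$, $\tau\ge0$, solve \eqref{sys-u} and \eqref{sys-p} with initial value $(u_0,p_0)$, and with $\eps\nu$, $z$, $w$, $F$ replaced by $1$, $z_0$, $w(0)$, $F(0)$. This is an ordinary differential equation in $V\times L^2$ with a globally Lipschitz right-hand side. Its solution is unique and depends continuously on $(\mu,\tau)$. We put $\bar Y:=(z_0,\bar e,\sqrt\mu\,\bar p)$ and $\bar\Theta:=|(\bar u',0,\bar p')|_1^2$.

\begin{lemma}\label{frozen}
Uniformly in $\mu\in[0,1]$,
\[
\int_0^\infty\big(\|\bar Y'\|+\|\bar p'\|_1\big)\le C,\qquad m(\tau):=\int_\tau^\infty\bar\Theta\le C\tau^{-\theta}\quad(\tau\ge1).
\]
\end{lemma}
\begin{proof}
For $\varsigma\in\cS:=\cS(0,z_0)$ the equations give
\[
\frac{d}{d\tau}\,\frac12\int_\Omega\Big(\bbC(z_0)^{-1}(\bar\sigma-\varsigma):(\bar\sigma-\varsigma)+\mu|\bar p|^2\Big)+\bar\Theta=\int_\Omega\varsigma:\bar p'-\cH(z_0,\bar p')\le0 .
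\]
Taking $\varsigma=\rho(0)$, we see that $\|\bar Y\|$, $m(0)$ and $\int_0^\infty\|\bar p'\|_1$ are bounded. Taking for $\varsigma$ the projection of $\bar\sigma(\tau)$ onto $\cS$, we get
\begin{equation}\label{tail}
m(\tau)\le C\dist_{L^2}(\bar\sigma(\tau),\cS)^2+\mu\|\bar p(\tau)\|_2^2 .
\end{equation}
As loads and damage are constant, the proof of \eqref{DI} gives $\bar\Theta'+c\|\bar Y'\|^2\le0$. Also $\bar\Theta(0)\le C$. In particular $\bar\Theta(\tau)\le C/\tau$. Since $\mu\bar\Theta\le C\|\bar Y'\|^2$, we also have $m(\tau)\le Ce^{-c\mu\tau}$.

Let $1\le\tau\le\mu^{-1/2}$, with no upper restriction if $\mu=0$. Then $\|\bar p(\tau)\|_2\le C\sqrt\tau$ and
\[
\delta(\bar\sigma(\tau))\le C\bar\Theta(\tau)^{1/2}+\mu\|\bar p(\tau)\|_2\le C\tau^{-1/2}.
\]
Hence \eqref{tail} and Theorem~\ref{EB} give $m(\tau)\le C\tau^{-\theta}$. For $1\le\tau\le\mu^{-2}$ we deduce $m(\tau)\le m(\tau^{1/4})\le C\tau^{-\theta/4}$. For $\tau\ge\mu^{-2}$ we have $m(\tau)\le Ce^{-c\sqrt\tau}$. Finally,
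\[
\int_\tau^{2\tau}\|\bar Y'\|\le C\big(\tau\bar\Theta(\tau)\big)^{1/2}\le C\,m(\tau/2)^{1/2},
\]
which is summable over $\tau=2^j$, $j\ge1$.
\end{proof}

The next result needs no relation between $\nu$ and $\mu$.

\begin{proposition}\label{layer}
Every viscous solution satisfies $\int_0^\eps b\le C$. Moreover, for $0<t_1\le t\le\eps$,
\begin{equation}\label{layerest}
\int_{t_1}^tb\le C\Big(\frac\beta{t_1}\Big)^\theta+C\Big(\frac t\eps\Big)^\theta,\qquad\|Y(t)-\bar Y(t/\beta)\|\le C\Big(\frac t\eps\Big)^\theta .
\end{equation}
\end{proposition}
\begin{proof}
Put $\cL:=1+\int_0^\eps b<\infty$, and let $t\le\eps$. By \eqref{en}, $\int_0^t(\ell+\|\dot z\|_2)\le C(t/\eps)^{1/2}$. Interpolating $L^\infty$ between $L^2$ and $\Hm$, we get
\begin{equation}\label{small}
\|z(t)-z_0\|_\infty+\int_0^t\ell\le C(t/\eps)^\theta,\qquad\int_0^t\|\dot z\|_\infty\le C\cL\,(t/\eps)^\theta .
\end{equation}
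Comparing $G_t$ with $G_0$ and using \eqref{init} and \eqref{en}, we have
\[
\eps\|\dot z\|_2^2=G_t(0,\dot z,0)\le-\am(z-z_0,\dot z)+C\|\dot z\|_\infty .
\]
Next let $\tilde q(t):=(\bar u(t/\beta),z_0,\bar p(t/\beta))$, and mark the associated quantities by a tilde. Put $\eta:=\E(u-\tilde u)-(p-\tilde p)$. By \eqref{small}, both $e-\tilde e-\eta$ and $\sigma-\tilde\sigma-\bbC(z_0)\eta$ are bounded in $L^2$ by $C(t/\eps)^\theta$. We subtract the two momentum balances and the two plastic flow rules, and test with the differences of the velocities. By (A4), the subdifferential terms contribute at least $-C\|z-z_0\|_\infty(\|\dot p\|_1+\|\dot{\tilde p}\|_1)$. Using \eqref{dom}, we obtain
\[
\beta\big|(\dot u-\dot{\tilde u},0,\dot p-\dot{\tilde p})\big|_1^2+\frac d{dt}\,\frac12\int_\Omega\big(\bbC(z_0)\eta:\eta+\mu|p-\tilde p|^2\big)\le C\Big(\frac t\eps\Big)^\theta\big(b+\|\dot{\tilde Y}\|+\|\dot{\tilde p}\|_1\big).
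\]
We add the last two inequalities and integrate. By \eqref{small} and Lemma~\ref{frozen},
\begin{equation}\label{compare}
\eps\int_0^t|\dot q-\dot{\tilde q}|_\nu^2+\|Y(t)-\tilde Y(t)\|^2\le C\cL\,(t/\eps)^\theta .
\end{equation}
For $4\beta\le t\le\eps$, Lemma~\ref{frozen} then gives $\int_{t/4}^t\Theta\le C(\beta/t)^\theta+C\cL(t/\eps)^\theta$. We integrate \eqref{DI} from $t'$ to $t$ and average over $t'\in(t/4,t/2)$. This yields $\int_{t/2}^tb^2\le C+Ct^{-1}\int_{t/4}^t\Theta$, whence
\begin{equation}\label{dyadic}
\int_{t/2}^tb\le C(\beta/t)^{\theta/2}+C\sqrt\cL\,(t/\eps)^{\theta/2}.
\end{equation}
By \eqref{crude}, the integral of $b$ over $(0,\min\{4\beta,\eps\})$ is bounded. Summing \eqref{dyadic} over dyadic intervals gives $\cL\le C+C\sqrt\cL$, so $\cL\le C$. Now \eqref{layerest} follows from \eqref{dyadic} and \eqref{compare}.
\end{proof}

\begin{proposition}\label{length}
There is $N$, depending only on the data, such that under \eqref{range} every viscous solution satisfies $a\le Cb$ a.e.\ and $\int_0^Tb\le C$.
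\end{proposition}
\begin{proof}
If $\nu\le\mu$, then $a\le Cb$ by \eqref{dom}. Suppose instead that $\mu<\nu\le\eps^N$, where $N:=12/\theta$ and $\theta\le1$ is the exponent of Theorem~\ref{EB} for the bounds \eqref{en}. For the set $\cS(t,z(t))$, the equations give $\delta(\sigma(t))\le C\sqrt{\beta\Theta}+C\sqrt\mu\le C\sqrt{\nu b}$. Let $\varsigma$ be the projection of $\sigma(t)$ onto this set, and put $\Theta_p:=\beta|(\dot u,0,\dot p)|_1^2=G_t(\dot u,0,\dot p)$. Since $b\ge1$,
\begin{equation}\label{Loj}
\Theta_p+\mu\int_\Omega p:\dot p\le\int_\Omega(\varsigma-\sigma):(\dot e-\E\dot w)\le C\nu^{\theta/2}b^2 .
\end{equation}
For $t\le t_0:=\eps\nu^{\theta/4}$, \eqref{en} gives $\mu\|p(t)\|_2^2\le C\nu(1+t_0/\beta)\le C\nu^{\theta/4}$. Integrating \eqref{Loj} from $t_0$ and using \eqref{crude}, we find $\mu\|p\|_2^2\le C\nu^{\theta/4}/\eps\le C\eps^2$ on $[0,T]$. Inserting this in \eqref{Loj} gives $\Theta_p\le C\eps b^2$. So $a\le Cb$ in this case too.

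Finally, divide \eqref{DI} by $2\sqrt{1+a^2}$. Since $\|\dot z\|_1\le Ca$ and $1+a\le Cb$,
\[
\frac d{dt}\sqrt{\eps^2+\eps\Theta}+c\,b\le C(\ell^2+\|\dot z\|_1).
\]
By \eqref{crude}, $\eps\Theta(\eps)\le C$. Hence $\int_\eps^Tb\le C$, and Proposition~\ref{layer} covers the interval $(0,\eps)$.
\end{proof}

\section{The vanishing-viscosity limit}\label{s6}
We can now state the main result. The setting of \cite[Theorem~7.9]{CR} is the case $\nu_k\le\mu_k\to0$.

\begin{theorem}\label{main}
Assume \textup{(A1)--(A6)}. Let $\eps_k\to0$, $\nu_k\to\nu$ and $\mu_k\to\mu$, with $\nu_k\le\max\{\mu_k,\eps_k^N\}$, and let $q_k$ be any corresponding viscous solutions. Then the following hold.
\begin{enumerate}
\item The lengths $S_k$ are bounded by a constant depending only on the data.
\item Along a subsequence, $S_k\to S$ and
\[
\sft_k\to\sft\ \text{ in }C([0,S]),\qquad(\sfz_k,\sfe_k,\sqrt{\mu_k}\,\sfp_k)\to\sfY=(\sfz,\sfe,\sqrt\mu\,\sfp)\ \text{ in }C([0,S];\bX).
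\]
If $\mu=0$, the convergences of Proposition~\ref{CRprop} hold, and the limit is a $\BV$ solution.
\item The limit is non-degenerate. More precisely, with $c>0$ depending only on the data,
\begin{equation}\label{ND}
\ell(\sft)\,\sft'+\|\sfz'\|_{\Hm}+\|\sfe'\|_2+\sqrt\mu\,\|\sfp'\|_2\ge c\quad\text{a.e.\ in }(0,S).
\end{equation}
\item Suppose in addition that $\bbC\in C^2$ and that $\partial_zH$ exists and is continuous. Let $J\subset(0,S)$ be a measurable set at each point of which either $\sfz'=0$ or $(\sft,\sfY)$ is not stable. Then
\[
\int_J\|\sfz_k'\|_{\Hm}\to\int_J\|\sfz'\|_{\Hm},\qquad\int_J\|\sfe_k'\|_2\to\int_J\|\sfe'\|_2,\qquad\int_J\sqrt{\mu_k}\|\sfp_k'\|_2\to\int_J\sqrt\mu\|\sfp'\|_2 .
\]
\end{enumerate}
For $\mu=0$ the terms containing $\sqrt\mu$ are understood to be zero.
\end{theorem}

The idea for (3) and (4) is to estimate the slope $\sqrt{\eps\Theta}$ in two ways. By \eqref{DI}, the length of the viscous curves forces the slope to decrease. By \eqref{VI}, the slope can decrease only as fast as the \emph{limit} state moves.

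\begin{proof}
\textbf{Step 1: Compactness and the two regimes.}
Assertion (1) follows from \eqref{clock} and Proposition~\ref{length}. Put $\sfb_k:=b_k(\sft_k)\sft_k'$. By \eqref{clock}, $\sft_k'\le1$ and $c\le\sfb_k\le C(1+\ell(\sft_k)\sft_k')$ on $(0,S_k)$, so $\sfb_k$ is bounded in $L^2$. Along a subsequence, $S_k\to S$, $\sft_k\to\sft$ uniformly, $\sfY_k\rightharpoonup\sfY$ in $H^1(0,S;\bX)$, and $\sfz_k\to\sfz$ uniformly on $[0,S]\times\overline\Omega$. If $\mu=0$, the last component of $\sfY$ vanishes, because $\|\sfp_k\|_1\le C$.

If $\nu>0$, put $s_*:=0$. If $\nu=0$, we may assume that $s_k(M\beta_k)$ and $s_k(\eps_k/M)$ converge for every $M\in\mathbb N$. By \eqref{layerest}, the two limits tend to \emph{the same} number $s_*$ as $M\to\infty$. On $[0,s_*]$ we have $\sft=0$ and $\sfz=z_0$. Let $\varkappa_k:=\sqrt{\nu_k}$ on $[0,s_*)$ and $\varkappa_k:=1$ on $(s_*,S)$, and define
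\[
\sfd_k:=\varkappa_k\sqrt{\eps_k\Theta_k(\sft_k)},\qquad\sfa_k:=|\sfq_k'|_{\nu_k}/\varkappa_k,\qquad\omega_k:=\big(\lambda^2(\sft_k')^2+\sfa_k^2\big)^{1/2},
\]
where $\lambda\ge1$ is a parameter.

On a compact subinterval of $[0,s_*)$ we have $\sft_k\le M\beta_k$ for some $M$ and all large $k$. By \eqref{crude}, $\sfd_k$ is bounded there, and $\int\sfa_k\le\int_0^{M\beta_k}(\Theta_k/\beta_k)^{1/2}\le CM$. On a compact subinterval of $(s_*,S)$, either $\sft_k\ge\eps_k/M$ or $\nu>0$. So $\sfd_k$ is again bounded by \eqref{crude}, and $\sfa_k\le C\sfb_k$ by Proposition~\ref{length}.

In both regimes $\sfd_k\sft_k'=\eps_k\varkappa_k^2\sfa_k$. The function $\sfd_{k,\lambda}:=(\sfd_k^2+\eps_k^2\varkappa_k^4\lambda^2)^{1/2}$ differs from $\sfd_k$ by at most $\lambda\eps_k$. By \eqref{DI} it satisfies
\begin{equation}\label{DIs}
\sfd_{k,\lambda}'=\frac{\dot\Theta_k(\sft_k)(\sft_k')^2}{2\omega_k}\le-c\,\frac{\sfb_k^2}{\omega_k}+C\Big(\frac{\ell(\sft_k)^2\sft_k'}\lambda+\|\sfz_k'\|_1\Big).
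\end{equation}
As $\sfz_k'\le0$, the primitive of the last term converges uniformly. Thus $\sfd_k$ is the sum of a nonincreasing function and of a function converging uniformly to a continuous limit. By Helly's theorem we may assume that, on $(0,S)\setminus\{s_*\}$, $\sfd_k$ converges pointwise to a function $\sfd\ge0$ of locally bounded variation, and that local primitives of $\sfa_k$ converge pointwise. At every continuity point $s_0$ of $\sfd$, monotonicity gives
\begin{equation}\label{contconv}
\sfd_k(s)\to\sfd(s_0)\quad\text{as }k\to\infty\text{ and }s\to s_0 .
\end{equation}
Since $\sfd_k\sft_k'\to0$ in $L^1_{\rm loc}$, we have $\sfd\,\sft'=0$ a.e. This proves \eqref{slope0}, so Proposition~\ref{CRprop} gives the last statement in (2).

Below we write $\sfG^k_s:=G(\sft_k(s),\sfY_k(s);\cdot)$, with hardening $\mu_k$.

\smallskip\noindent\textbf{Step 2: Strong convergence.}
Let $s<s_*$. By \eqref{layerest}, the distance of $\sfY_k(s)$ from the compact set $\{\bar Y(\tau):\tau\le M,\ \mu\in[0,1]\}$ tends to zero, for some $M$. Hence $\sfY_k(s)\to\sfY(s)$ strongly. By equicontinuity this also holds at $s_*$.

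Let $s>s_*$ and $v\in\bQ_-$. The only term of $G$ that is not weakly continuous in the state is $-\frac12\int v_z\bbC'(z)e:e$, and it is nonnegative and convex in $e$. Therefore
\[
G(\sft(s),\sfY(s);v)\le\liminf_k\sfG^k_s(v)\le\sfd(s)|v|_\nu .
\]
We take $v=\sfq_k'(s)$ and subtract the identity $\sfG^k_s(\sfq_k'(s))=\sfd_k(s)\sfa_k(s)$. By \eqref{dom} and the uniform convergence of $\sft_k$ and $\sfz_k$, on each interval $[s_1,s_2]\subset(s_*,S)$ we get
\[
\big\langle\D\cI(\sfY_k)-\D\cI(\sfY),\sfY_k'-\hat w(\sft_k)\sft_k'\big\rangle\le C\big(|\sfd-\sfd_k|+o(1)\big)\sfb_k .
\]
The integral of the right-hand side tends to zero. So does the integral of the term containing $\hat w$. Indeed, the stresses converge weakly for every $s$, so this follows by dominated convergence if $\hat w$ is continuous, and by density in $L^1(0,T;\bX)$ in general. Consequently
\[
\limsup_k\big(\cI(\sfY_k(s_2))-\cI(\sfY_k(s_1))\big)\le\cI(\sfY(s_2))-\cI(\sfY(s_1)).
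\]
Letting $s_1\downarrow s_*$ and using equicontinuity, we obtain $\limsup_k\cI(\sfY_k(s_2))\le\cI(\sfY(s_2))$. Since $\sfz_k$ converges uniformly, the form of $\cI$ implies $\sfY_k(s_2)\to\sfY(s_2)$ in $\bX$. By equicontinuity the convergence is uniform, and (2) is proved.

\smallskip\noindent\textbf{Step 3: Non-degeneracy.}
Almost every $s_0\in(0,S)\setminus\{s_*\}$ has the following properties, where $t_0:=\sft(s_0)$.
\begin{itemize}
\item[-] The functions $\sft$, $\sfY$, $\sfd$ and the limit of the primitives of $\sfa_k$ are differentiable at $s_0$, and $\sfd(s_0)\sft'(s_0)=0$.
\item[-] The chain rule holds at $s_0$ for $F\circ\sft$, $w\circ\sft$, $\int_0^\sft\ell$ and $\int_0^\sft\ell^2$. In particular these derivatives vanish if $\sft'(s_0)=0$.
\item[-] If $\sft'(s_0)>0$, then $t_0$ is an $L^2$-Lebesgue point of $\dot F$ and $\dot w$.
\end{itemize}
Fix such a point. Derivatives of limit functions are from now on evaluated at $s_0$. Since $\sfd\ge0$, we have $\sfd'=0$ if $\sfd(s_0)=0$. Hence $\sfd'\sft'=0$.

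For a sequence of functions $g_k$ we define the local mean
\[
\M[g_k]:=\lim_j\lim_k\ j\int_{s_0}^{s_0+1/j}g_k(s)\,ds,
\]
with both limits taken along a fixed free ultrafilter. Where finite, $\M$ is linear and positive, so it satisfies the Cauchy--Schwarz inequality. The number $\sfa:=\M[\sfa_k]$ is finite, and $\omega:=\M[\omega_k]$ lies between $\max\{\sfa,\lambda\sft'\}$ and $\sfa+\lambda\sft'$. Put $\sfb:=\M[\sfb_k]\ge c$. From \eqref{DIs},
\begin{equation}\label{upper}
c\,\M[\sfb_k^2/\omega_k]\le-\sfd'+C\big(\ell(t_0)^2\sft'/\lambda+\|\sfz'\|_1\big),\qquad\sfb^2\le\omega\,\M[\sfb_k^2/\omega_k].
\end{equation}
In particular $\sfb<\infty$ and $\omega>0$.

On the other hand, fix $\hat s>s_0$ in the same regime. By the last assertion of Proposition~\ref{diffineq}, $\sfG^k_{\hat s}(\sfq_k'(s))\le\sfd_k(\hat s)\sfa_k(s)$, while $\sfG^k_s(\sfq_k'(s))=\sfd_k(s)\sfa_k(s)$. Taking means in $s$ and using \eqref{contconv}, we get
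\begin{equation}\label{lower}
\big(\sfd(s_0)-\sfd(\hat s)\big)\sfa\le\M\big[\sfG^k_s(\sfq_k'(s))-\sfG^k_{\hat s}(\sfq_k'(s))\big].
\end{equation}
By \eqref{Glip} and Step~2, the right-hand side is at most
\[
C\sfb\big(\|\sfY(\hat s)-\sfY(s_0)\|+\|F(\sft(\hat s))-F(t_0)\|_{\BD^*}\big).
\]
Dividing by $\hat s-s_0$ and letting $\hat s\downarrow s_0$ gives $-\sfd'\sfa\le C\sfb\,\mathsf v$, where $\mathsf v:=\ell(t_0)\sft'+\|\sfY'\|$. We combine this with \eqref{upper} for $\lambda=\ell(t_0)$, and use $\sfd'\sft'=0$:
\[
\sfb^2\le C\sfb\,\mathsf v+C\big(\ell(t_0)\sft'+\sfa\big)\big(\ell(t_0)\sft'+\|\sfz'\|_1\big).
\]
If $s_0<s_*$, the last term vanishes. If $s_0>s_*$, it is at most $C\sfb\,\mathsf v$, because $\ell(t_0)\sft'+\sfa\le C\sfb$. Thus $c\le\sfb\le C\mathsf v$, which is \eqref{ND}.

\smallskip\noindent\textbf{Step 4: Convergence of the lengths.}
Let $s_0\in J$ be as in Step~3. If $s_0<s_*$, then $\sfz'=0$. If $s_0>s_*$ and the state is not stable, then $\sfd(s_0)>0$ by Step~2. So one of the following cases occurs.
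\begin{enumerate}
\item[(a)] $\sfd(s_0)>0$. Then $\sft'=0$ and $\omega=\sfa$.
\item[(b)] $\sfd(s_0)=0$ and $\sfz'=0$. Then $\sfd'=0$, and \eqref{upper} forces $\sft'>0$. In particular $s_0>s_*$.
\end{enumerate}
In both cases $\sfd'\sfa=\sfd'\omega$. In this step the constants may depend on $s_0$.

Let $Q:=\D^2\cI(\sfY(s_0))$. For $Z\in\bX$, with first component $Z^z$, put
\[
\Pi_k(Z):=Q[Z,\sfY_k']+\int_\Omega\partial_zH(\sfz(s_0),\sfp_k')\,Z^z .
\]
Let $P_k:=0$ in case (a), and $P_k:=\langle\dot F(t_0),\sfu_k'\rangle+Q[\sfY_k',\hat w(t_0)]$ in case (b). We insert \eqref{DIexact} in the identity in \eqref{DIs} and freeze the coefficients at $s_0$. The errors have mean zero. For $\D^2\cI$ and $\partial_zH$ this follows from Step~2 and $\M[\sfb_k^2/\omega_k]<\infty$. For the loads it follows from the Cauchy--Schwarz inequality and $\sft_k'\le\omega_k$, together with $\M[\ell(\sft_k)^2\sft_k']=0$ in case (a) and the Lebesgue property in case (b). We also divide \eqref{lower} by $\hat s-s_0$, and now compute its limit exactly. The two results are
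\[
\M\Big[\frac{\Pi_k(\sfY_k')-P_k\sft_k'}{\omega_k}\Big]\le-\sfd',\qquad-\sfd'\omega\le\M\big[\Pi_k(\sfY')-P_k\sft'\big].
\]
With $Z_k:=\sfY_k'-\omega_k\sfY'/\omega$, they combine to give
\begin{equation}\label{defect}
\M\big[\Pi_k(Z_k)/\omega_k\big]\le\M\Big[P_k\Big(\frac{\sft_k'}{\omega_k}-\frac{\sft'}\omega\Big)\Big]=:\mathcal P .
\end{equation}

We claim that $\M[\|Z_k^z\|_1^2/\omega_k]=0$. In case (b), $Z_k^z=\sfz_k'$ and $\|\sfz_k'\|_1^2/\omega_k\le C\|\sfz_k'\|_1$, whose mean is $C\|\sfz'\|_1=0$. In case (a), the unit vector $\mathsf n_k:=\sfq_k'/|\sfq_k'|_{\nu_k}$ is defined near $s_0$ for large $k$, by \eqref{contconv}. Choose points $\hat s_k\to s_0$ at which \eqref{VI} holds. Testing there with $\sfq_k'(s)$ gives
\[
\tfrac12\sfd_k(\hat s_k)\,\sfa_k(s)\,|\mathsf n_k(s)-\mathsf n_k(\hat s_k)|_{\nu_k}^2\le\big(\sfd_k(\hat s_k)-\sfd_k(s)\big)\sfa_k(s)+\sfG^k_s(\sfq_k'(s))-\sfG^k_{\hat s_k}(\sfq_k'(s)).
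\]
The right-hand side has mean zero by \eqref{contconv} and \eqref{Glip}. Let $\zeta_k$ be the $z$-component of $\varkappa_k\mathsf n_k(\hat s_k)$, so that $\|\zeta_k\|_2\le1$. Since $\M[\omega_k-\sfa_k]=0$, we obtain $\M[\|\sfz_k'-\omega_k\zeta_k\|_2^2/\omega_k]=0$. Integrating $\sfz_k'-\omega_k\zeta_k$ over $(s_0,s_0+1/j)$ then shows that $\zeta_k\to\sfz'/\omega$ in $L^2$ along the ultrafilter. The claim follows.

As $\M[\|Z_k\|^2/\omega_k]<\infty$, the claim and \eqref{ehr} give $\M[\|Z_k^z\|_\infty^2/\omega_k]=0$. Hence the term with $\partial_zH$ does not contribute to \eqref{defect}. Moreover
\[
Q[Z_k,\sfY_k']/\omega_k=Q[Z_k,Z_k]/\omega_k+Q[Z_k,\sfY']/\omega,
\]
and the last term has mean zero. Since $Q[Z,Z]\ge c\|Z\|^2-C\|Z^z\|_\infty^2$, we conclude that
\[
\M[\|Z_k\|]^2\le\omega\,\M[\|Z_k\|^2/\omega_k]\le C\omega\,\mathcal P .
\]
In case (a), $\mathcal P=0$. In case (b) we have $|P_k|+\sfa_k\le C\sfb_k$, $\omega\le C\lambda$, and $\M[\sfb_k^2/\omega_k]\le C/\lambda$ by \eqref{upper}. Furthermore
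\[
0\le\frac1\lambda-\frac{\sft_k'}{\omega_k}\le\frac{\sfa_k}{\lambda\omega_k},\qquad0\le\frac1\lambda-\frac{\sft'}\omega\le\frac{\sfa}{\lambda^2\sft'} .
\]
Hence $\omega\mathcal P\le C/\lambda$.

Now let $\mathcal N$ be the norm of one of the three components of $\bX$. Then
\[
\M[\mathcal N(\sfY_k')]\le\mathcal N(\sfY')+\M[\|Z_k\|]\le\mathcal N(\sfY')+C\lambda^{-1/2},
\]
and we let $\lambda\to\infty$. This argument applies along any further subsequence. By Lebesgue's differentiation theorem, every weak $L^2$ limit of $\mathcal N(\sfY_k')$ is therefore at most $\mathcal N(\sfY')$ a.e.\ in $J$. The reverse inequality holds by convexity, and (4) follows.
\end{proof}

\begin{remark}
Apart from the appeal to Proposition~\ref{CRprop}, the proof uses the definition of the arclength only through \eqref{clock}. For fixed $\mu>0$, the arclength $\int_0^t(1+\|\dot q\|_{\bQ})$ of \cite[Section~6]{CR} also satisfies \eqref{clock}, with constants depending on $\mu$. Thus \eqref{ND} holds, with $c$ depending also on $\mu$, for the solutions constructed in \cite[Theorems~6.8 and~6.13]{CR}. Since $\sfY'=0$ a.e.\ on $\{\sft'=0,\ \sfq'=0\}$, these solutions are non-degenerate. This is the statement asked for in \cite[Remark~6.9]{CR}.
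\end{remark}

\section{Loss of length during stable damage growth}\label{s7}
\begin{proposition}\label{example}
There are data satisfying \textup{(A1)--(A6)}, with $\bbC$, $W$, $w$ smooth and $H$ smooth in $z$, and a family of viscous solutions with the following property. For every sequence $\eps_k,\nu_k,\mu_k\to0$, the solutions converge uniformly in $t$ to a smooth curve of stable states, and
\[
\liminf_k\int_0^T\|\dot e_k\|_2\ge\int_0^T\|\dot e\|_2+\frac1{20}.
\]
In particular, the limit in Theorem~\ref{main} has length at most $S-1/20$ in the sense of \eqref{arc}, and assertion \textup{(4)} fails for $J=(0,S)$.
\end{proposition}
\begin{proof}
\textbf{Step 1: The data.}
Let $\mathcal C_0:=[0,1]$. For $j\ge1$, obtain $\mathcal C_j$ by removing from each of the $2^{j-1}$ intervals of $\mathcal C_{j-1}$ a central open gap of length $g_j:=4^{-j}/50$. The gaps have total length $1/100$. Fix an even smooth function that is positive exactly on $(-1,1)$ and vanishes elsewhere. On each gap of generation $j$ let $\phi'$ be a rescaled copy of it, with integral $m_j:=2^{-j^3}/100$. Set $\phi'=0$ elsewhere and $\phi(0)=0$. Then $\phi$ is smooth and strictly increasing on $[0,1]$, and $\phi(1)<1/100$.

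Take $T=|\Omega|=\kappa=1$, $\GN=\emptyset$, $f=0$, $\rho=0$ and $\bbD=\mathrm{Id}$. Let $(\xi_i)$ be an orthonormal basis of $\MD$, and put $h:=\sqrt{2+\phi}$. For $z\in[0,1]$ define
\begin{gather*}
\bbC(z)e:=e_\D+(1+z)(\tr e)I,\qquad w(t,x):=\Big(3\xi_1+t\xi_2+\frac{h(t)}nI\Big)x,\\
K(z):=\{\xi\in\MD:|\xi:\xi_1|\le1+2z,\ |\xi:\xi_i|\le2\text{ for }i\ge2\},
\end{gather*}
and let $W'(z):=-\frac12\phi(2-2z)$ on $[\frac12,1]$. Extend these functions of $z$ smoothly so that (A2)--(A4) hold, and let $q_0:=(0,1,0)$.

The spatially constant fields $u=0$, $z=1-y/2$, $p=(1+\mu)^{-1}\pi\,\xi_1$ solve \eqref{sys} if
\[
\eps\dot y=\phi(t)-\phi(y),\qquad\beta\dot\pi=(1+\mu)(y-\pi),\qquad y(0)=\pi(0)=0 .
\]
Indeed, by comparison $0\le\pi\le y\le t$, so $y$ and $\pi$ are nondecreasing. Integrating the two equations and using monotonicity, we see that $y,\pi\to t$ uniformly as $\eps\to0$. The limit states are stable. Since $\dot e=-\dot p+\xi_2+\dot hI/n$, the limit satisfies
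\[
\int_0^1|\dot e|\le\sqrt2+h(1)-h(0)<1.43 .
\]

\smallskip\noindent\textbf{Step 2: The viscous length.}
For small $\eps$ choose $j$ with $m_{j+1}g_{j+1}\le8\eps<m_jg_j$. Each interval of $\mathcal C_j$ contains two intervals of $\mathcal C_{j+1}$. Let $U$ be the union of the left ones, so that $|U|\ge0.495$. Let $[t_1,t_2]$ be one of the $2^j$ intervals of $U$. On it, $\eps\dot y\le\phi(t_2)-\phi(t_1)\le2m_{j+2}$ whenever $y\ge t_1$. Therefore
\[
\pi(t_2)\le y(t_2)\le t_1+2m_{j+2}/\eps=t_1+o(2^{-j}).
\]
If $t_1>0$, then $(t_1-g_i,t_1)$ is a gap of some generation $i\le j$. We have $y(t_1-g_i/4)\ge t_1-g_i$. Otherwise $\eps\dot y\ge m_i/2$ on $[t_1-g_i/2,t_1-g_i/4]$, and $y$ would exceed $m_ig_i/(8\eps)>1$. As $\beta\le\eps$, the equation for $\pi$ then gives
\[
\pi(t_1)\ge t_1-g_i-e^{-g_j/(4\eps)}=t_1-g_i-o(2^{-j}).
\]
Summing over the intervals of $U$, we find $\int_U\dot\pi\le0.01+o(1)$. Since $|\dot e|\ge\max\{1,|\dot p|\}$,
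\[
\int_0^1|\dot e|\ge|U|+\frac1{1+\mu}\int_{(0,1)\setminus U}\dot\pi\ge1.485-o(1).
\]
This proves the inequality. The lengths of $t$, $z$ and $p$ converge by monotonicity. The remaining terms in \eqref{arc} are nonnegative and are absent for the limit, which gives the last assertion.
\end{proof}

\appendix
\section{Local Korn and pressure estimates}
Recall that $\Omega_r=\Omega\cap B_r(x)$ and $d_N=\dist(\cdot,\GN)$. A rigid motion is an affine field $\rig$ with $\E\rig=0$.

\begin{lemma}\label{local}
There are $L\ge4$ and $r_0,\eta_0>0$ such that the following hold for $x\in\overline\Omega$ and $r\le r_0$.
\begin{enumerate}
\item[(i)] For $v\in V$ there is a rigid motion $\rig$, equal to zero if $B_r(x)$ meets $\GD$, such that $\|v-\rig\|_{L^s(\Omega_r)}\le Cr\|\E v\|_{L^s(\Omega_{Lr})}$ for $s=1,2$.
\item[(ii)] If $x\in\overline\Gamma_{\mathrm{Neu}}$ and $0<\eta\le\eta_0$, then also
\[
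r^{n/5-1}\|v-\rig\|_{L^{5/4}(\Omega_r)}\le C\eta^{1/20}\int_{\Omega_{Lr}}|\E v|+C\int_{\Omega_{Lr}\cap\{d_N\ge\eta r\}}|\E v| .
\]
\item[(iii)] If $\vartheta\in L^2$ is symmetric and orthogonal to $\E V$, there is $c_0\in\R$, equal to zero if $B_r(x)$ meets $\GN$, such that $\|\vartheta-c_0I\|_{L^5(\Omega_r)}\le Cr^{n/5}\|\vartheta_\D\|_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a domain $U$ with $\Omega_{4r}\subset U\subset\Omega_{Lr}$ that is star-shaped with respect to a ball of radius $cr$. It is either a ball or, in a Lipschitz chart, a cylinder bounded below by the graph of $\partial\Omega$. By (A1), if $B_r(x)$ meets $\Gamma\in\{\GD,\GN\}$, there is a point $x_\Gamma\in\Gamma\cap B_{2r}(x)$ with $\partial\Omega\cap B_{cr}(x_\Gamma)\subset\Gamma$.

(i) The representation formula of \cite{Res} gives a rigid motion $\rig$, determined by the values of $v$ on the ball above, such that
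\begin{equation}\label{riesz}
|v(y)-\rig(y)|\le C\int_U\frac{|\E v(y')|}{|y-y'|^{n-1}}\,dy'\quad\text{for a.e.\ }y\in U .
\end{equation}
This yields the stated bounds on all of $U$. If $B_r(x)$ meets $\Gamma=\GD$, we apply the trace inequality to $v-\rig$ times a cut-off function. It gives $\int_{\partial\Omega\cap B_{cr}(x_\Gamma)}|\rig|\le C\int_U|\E v|$. A nonzero rigid motion vanishes at most on an affine set of codimension two. By compactness of the rescaled Lipschitz graphs, it follows that $\sup_U|\rig|\le Cr^{1-n}\int_U|\E v|$. Hence $\rig$ can be replaced by $0$.

(ii) Let $U_\eta$ be obtained from the cylinder $U$ by raising its base by $C\eta r$, so that $d_N\ge\eta r$ on $U_\eta$. For small $\eta$ it is star-shaped with respect to the same ball. Thus \eqref{riesz} holds on $U_\eta$ with the same $\rig$, and the $L^{5/4}(U_\eta)$-norm is controlled by the last term in (ii). On $U\setminus U_\eta$, which has measure at most $C\eta r^n$, we use H\"older's inequality and the $L^{4/3}(U)$ bound given by \eqref{riesz}. This produces the first term.

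If $B_r(x)$ meets $\Gamma=\GD$, we apply (i) to the ball centered at $x_\Gamma$ of radius $cr/(2L)$. This only involves $\E v$ on the set $\{d_N\ge cr/2\}$. For small $\eta$, the intersection of this ball with $U_\eta$ contains a ball of radius $c'r$, on which both $v$ and $v-\rig$ are controlled in $L^1$. Hence $r^{n-1}\sup_U|\rig|$ is bounded by the last term in (ii), and $\rig$ can again be replaced by $0$.

(iii) Write $\vartheta=\vartheta_\D+\pi I$, and let $c_0$ be the mean of $\pi$ on $U$. We test with the Bogovski\u\i\ operator of $U$, whose norm in $L^{5/4}$ is uniformly bounded \cite[Lemma~III.3.1]{Gal}. This gives $\|\pi-c_0\|_{L^5(U)}\le C\|\vartheta_\D\|_{L^5(U)}$. If $B_r(x)$ meets $\Gamma=\GN$, we test with $\psi:=\chi\,\mathbf e_n\in V$, where $\chi$ is a cut-off function for $B_{cr}(x_\Gamma)$ and $\mathbf e_n$ is the vertical direction of the chart. Since $|\int_\Omega\diver\psi|\ge cr^{n-1}$ and $|\nabla\psi|\le C/r$, we get $|c_0|\le C\|\vartheta_\D\|_\infty$. So $c_0$ can be replaced by $0$.
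\end{proof}

\end{document}
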